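# Contact Line Stabilization and Pattern Selection in Thermally Driven Liquid Films without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A liquid film driven over a solid substrate by a temperature gradient breaks into fingers at its contact line. The instability has been suppressed by measuring the distortion of the contact line and heating the film in response, with stability checked numerically for a few parameter values. We prove that in the slip model no such measurement is needed. A narrow cold band, uniform along the contact line and traveling with it at constant speed, makes the flow linearly stable at all transverse wavenumbers. This holds for every slip coefficient $0<\alpha<1$ and every nonzero contact angle. The band reshapes the front but changes neither the coating thickness nor the spreading speed. Transient amplification in a weighted capillary energy norm is bounded independently of the wavenumber and the contact angle. We obtain the dispersion relation in closed form in the narrow band limit, and show that a steady modulation of the band selects a pattern of any wavelength.

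## I. Introduction

Coating processes and open microfluidic devices rely on forcing a liquid film across a dry solid. The advancing edge usually develops a capillary ridge and then breaks into fingers, which spoils the coverage [1–4].

Grigoriev [5] proposed to suppress this instability by heating the film in proportion to the local displacement of the contact line. He computed stable spectra for three parameter sets, each with its own heating profile, and observed that the feedback can destabilize subleading modes. Garnier, Grigoriev and Schatz [6] realized the method optically. Later work on feedback has mostly concerned films without a contact line [7–9].

Without feedback, fronts have been stabilized by changing the force balance of the film, through gravity [10–12] or van der Waals forces [13]. These results rest on numerical spectra, long wave expansions or experiment. Prescribed heating has been used to throttle [14] and to pump [15] thin films. We know of no earlier proof that a localized thermal control, with or without feedback, stabilizes a driven contact line at all wavenumbers.

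This paper gives such a proof for a control that uses no information about the disturbance. The control is an explicit pair of temperature steps moving with the front. The proof covers the entire spectrum on a semi-infinite film and also bounds the transient dynamics.

Section II recalls the model, and Section III shows that the uncontrolled front is always unstable. Section IV constructs the control and states the main result, which is proved in Sections V and VI. Section VII treats pattern selection and Section VIII gives the conclusions.

## II. Slip model for a locally heated film

We use the lubrication model and units of Ref. [5], with Greenspan's slip condition [16]. Thickness is measured in units of the tail thickness $H$. Horizontal distances are measured in units of $X=(2\sigma_0H^2/3\tau)^{1/3}$, where $\sigma_0$ is the surface tension and $\tau$ the driving stress. Let $T(x,y)$ be a temperature added to the imposed linear profile, in units of the imposed temperature difference over a distance $X$. In the frame moving toward negative $x$ with unit speed,

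$$\partial_th+\partial_x(h-h^2)+\nabla\cdot\left[m(h)\nabla\nabla^2h-h^2\nabla T\right]=0,\qquad m(h)=\alpha h+h^3. \tag{1}$$

At the contact line $h=0$, $|\nabla h|=c>0$, and the flux vanishes. Far behind it $h\to1$. We omit the effect of temperature on the capillary pressure, which is of relative order $(H/X)^2$. (Ref. [5] omits it for the imposed gradient but keeps it in the feedback terms.) We consider the range $0<\alpha<1$, identified as the physically reasonable one in Ref. [5], and write

$$M=1+\alpha,\qquad r=\sqrt\alpha .$$

For $T=T(x)$ a steady front $h_0(x)$, $x>0$, satisfies

$$h_0'''=F(h_0)+\frac{h_0T'}{h_0^2+\alpha},\qquad F(h)=\frac{h-1}{h^2+\alpha}, \tag{2}$$

with $h_0(0)=0$, $h_0'(0)=c$ and $h_0(\infty)=1$.

## III. Instability of the uncontrolled front

A small disturbance $g(x,t)e^{iqy}$ of a steady front obeys

$$\partial_tg=Lg\equiv-J'+q^2mp,\qquad p=g''-q^2g,\qquad J=m\,(p'+Ug), \tag{3}$$

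where $m=m(h_0)$ and

$$U=-\frac{dF}{dh}(h_0)+\frac{h_0^2-\alpha}{(h_0^2+\alpha)^2}\,T'. \tag{4}$$

The contact line is displaced by $\xi=-g(0)/c$. The conditions on the angle and the flux become

$$g'(0)=\kappa g(0),\qquad J(0)=0,\qquad \kappa=h_0''(0)/c. \tag{5}$$

For $T=0$, the translational mode has growth rate $q^2\int_0^\infty h_0(h_0-1)\,dx+O(q^4)$ [5]. The sign of this integral can be found without computing $h_0$. Since $h_0h_0'''=(h_0h_0''-h_0'^2/2)'$, Eq. (2) gives $\int_0^\infty h_0F(h_0)\,dx=c^2/2$. Writing $h(h-1)=hF(h)\,[M+(h^2-1)]$, we obtain

$$\int_0^\infty h_0(h_0-1)\,dx=\frac{Mc^2}{2}+\int_0^\infty\frac{h_0(h_0+1)(h_0-1)^2}{h_0^2+\alpha}\,dx>0. \tag{6}$$

Control is therefore needed for every $\alpha$ and $c$.

## IV. Control of the instability without feedback

We confine the added temperature gradient to a strip $0<x<\delta$ and put $z=x/\delta$. Let $\varphi_1(z)$ and $\varphi_2(z)$ be any smooth nonnegative functions of unit integral, supported in $(r-\varepsilon,r)$ and $(1-\varepsilon,1)$ respectively.

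From now on $\alpha$ is fixed and $C$ denotes constants that depend only on $\alpha$. The symbol $o(1)$ denotes quantities that tend to zero with $\max(\delta,c\delta,\varepsilon)$, uniformly in all other variables.

We look for a front $h_0(x)=\eta(z)$ with $\eta=1$ for $z\ge1$ and

$$\eta_{zzz}=\delta^3F(\eta)+\Phi,\qquad \Phi=-a_1\varphi_1+a_2\varphi_2. \tag{7}$$

Equivalently,

$$\eta(z)=1-\frac12\int_z^1(\zeta-z)^2\,[\delta^3F(\eta)+\Phi]\,d\zeta .$$

The conditions $\eta(0)=0$ and $\eta_z(0)=c\delta$ require the second and first moments of the bracket to equal $2$ and $c\delta$. For any continuous trial function $\eta$, these are two linear equations for $a_1$ and $a_2$. They tend to the nonsingular system $a_2-r^2a_1=2$, $a_2-ra_1=0$. Since $F$ is bounded and Lipschitz on the real line, the resulting map is a contraction for small $\delta$ and $\varepsilon$.

Its fixed point has $a_1\to2/[r(1-r)]$ and $a_2\to2/(1-r)$, and converges in $C^1[0,1]$ to

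$$\eta_*(z)=\begin{cases}z^2/r,&0\le z\le r,\\[2pt] 1-(1-z)^2/(1-r),&r\le z\le1.\end{cases} \tag{8}$$

Also $\eta_{zz}\to2/r$ uniformly on $[0,r/2]$. Hence $\eta\ge(1-o(1))\eta_*$, so the thickness is positive, and

$$\hat\kappa\equiv\delta\kappa=\eta_{zz}(0)/(c\delta)\to\infty .$$

Comparing (7) with (2), we see that this front is an exact steady state for the smooth temperature profile

$$T'(x)=\delta^{-3}\,\frac{\eta^2+\alpha}{\eta}\,\Phi,\qquad T=0\quad\text{for }x\ge\delta. \tag{9}$$

This is a cold band. To leading order, the temperature falls by $4/[(1-r)\delta^2]$ at $x=r\delta$ and rises by $2M/[(1-r)\delta^2]$ at $x=\delta$.

The first step makes the film convex at its edge, which ties the contact line to the band. It is placed at the height $h_0=\sqrt\alpha$, where its contribution to (4) vanishes. The second step leaves an exactly flat film behind the band.

To measure disturbances we use the capillary energy $E$ and the norm

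$$E(g)=\int_0^\infty\left(|g'|^2+q^2|g|^2\right)dx+\kappa|g(0)|^2,\qquad \|g\|^2=E(\omega g)+\int_0^\infty|\omega g|^2dx. \tag{10}$$

Here $\omega$ is a fixed smooth positive function, equal to $1$ for $x\le1$ and to $e^{x/4}$ for $x\ge2$. The weight accounts for the drift toward the front: a long, low hump in the tail can have a small unweighted norm and still deliver a large volume.

**Main result.** *For every $0<\alpha<1$ there are positive constants $\delta_0$, $\gamma$ and $\nu$, depending only on $\alpha$, with the following property. If $c>0$ and $\max(\delta,c\delta,\varepsilon)\le\delta_0$, then under the control (9) every solution of (3)–(5) with finite initial norm satisfies*

$$\|g(t)\|\le\gamma\,e^{-\nu\min(q^2,1)\,t}\,\|g(0)\|\qquad\text{for all real }q\text{ and all }t\ge0. \tag{11}$$

Decay at $q=0$ is impossible because volume is conserved.

## V. Energy estimates for the cooled strip

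The stress (9) is large, so its effect on disturbances is not a small perturbation. We absorb it into a modified pressure,

$$P=p-Kg,\qquad Kg(x)=\int_x^\delta Ug\,dx'\quad(x<\delta),\qquad Kg=0\quad(x\ge\delta).$$

Then $J=mP'$ in the strip and $J=MP'-g$ behind it. Call $g$ admissible if $g\in H^2(0,\infty)$, $\sqrt m\,g'''\in L^2$ and $g'(0)=\kappa g(0)$. Define

$$A=-\int_0^\infty g\bar P\,dx,\quad B=\int_0^\infty m\left(|P'|^2+q^2p\bar P\right)dx,\quad D=\int_0^\infty m\left(|P'|^2+q^2|P|^2\right)dx. \tag{12}$$

We shall prove that, for small $\delta_0$ and every admissible $g$,

$$|A|\ge\tfrac23E,\qquad|\arg A|\le\arcsin\tfrac13, \tag{13a}$$

$$q^2E\le C\,(\delta+1/|q|)^2D\qquad(q\ne0), \tag{13b}$$

$$|B-D|\le\tfrac9{10}D. \tag{13c}$$

For the rest of this section we work in the variable $z$. We replace $q$, $m$, $\kappa$ and $U$ in the definitions by $Q=|q|\delta$, $n=m/M$, $\hat\kappa$ and $\delta^3U$. This multiplies $A$ and $E$ by $\delta$, and $B$ and $D$ by $\delta^5/M$. Let $\|\cdot\|_-$ be the norm of $L^2(0,1)$, and let $N$ be the $H^1(0,1)$ norm of $g$. Since $\hat\kappa\ge1$, we have $N^2\le CE$.

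**The coefficients.** On $[0,1]$, $n$ converges uniformly to the increasing function $n_*=m(\eta_*)/M$, and $n\ge(1-o(1))n_*$. For $z\le r$ we have $n_*\ge rz^2/M$, and for $z\ge r$ we have $\eta_*\ge z$. Moreover, $\eta_*\le2z-z^2$ gives $\int_0^1\eta_*^3\le16/35$, while $\int_0^1\eta_*=(2-r)/3$. Since

$$\frac{r^2(2-r)}3+\frac{16}{35}-\frac M2=\frac{r^2(1-2r)}6-\frac3{70}\le\frac1{162}-\frac3{70}<0,$$

we conclude that

$$n\ge z^2/C,\qquad n_*\ge z^3/2,\qquad\mu\equiv\int_0^1n_*\,dz\le\tfrac12. \tag{14}$$

By (4) and (9), $\delta^3U=\Phi\,(\eta^2-\alpha)/m(\eta)+O(\delta^3)$. On the support of $\varphi_1$, $\eta^2-\alpha\to0$. Thus $\delta^3U-k\varphi_2\to0$ in $L^1(0,1)$, where

$$k=\frac{2}{1-r}\,\frac{1-\alpha}{1+\alpha}=\frac{2(1+r)}{1+r^2}\le1+\sqrt2<\frac52 .$$

It follows that on $(0,1)$

$$Kg=kg(1)+Rg,\qquad\|Rg\|_-=o(1)N. \tag{15}$$

**Proof of (13a).** Integration by parts and (15) give $A=E+k\bar g(1)\int_0^1g\,dz+o(1)E$. With $A_0=E+\frac k2|g(1)|^2$, this reads

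$$A=A_0+k\bar g(1)\left[\tfrac12g(0)+\int_0^1\left(\tfrac12-z\right)g'\,dz\right]+o(1)E .$$

The bracket has modulus at most $\left(\frac1{12}+\frac1{4\hat\kappa}\right)^{1/2}E^{1/2}$, and $|g(1)|E^{1/2}\le A_0/\sqrt{2k}$. Therefore

$$|A-A_0|\le\left(\sqrt{k/24}+o(1)\right)A_0\le A_0/3,$$

which proves (13a).

For $Q=0$ we have $B=D$, so assume $Q>0$ from here on.

**Proof of (13b).** Let $D_-$ and $D_+$ be the contributions to $D$ from $z<1$ and $z>1$. The bound $|P(1)|^2\le2\int_1^\infty|PP'|\,dz$, Hardy's inequality and (14) give

$$|P(1)|^2\le D_+/Q,\qquad\|P-P(1)\|_-\le2\|zP'\|_-\le CD_-^{1/2}. \tag{16}$$

Hence the $L^2(0,\infty)$ norm of $P$ is at most $C(1+1/Q)D^{1/2}$. That of $g$ is at most $E^{1/2}/Q$. Applying the Cauchy–Schwarz inequality to $A$ and using (13a), we get $Q^2E\le C(1+1/Q)^2D$, which is (13b).

**Proof of (13c).** We must estimate

$$B-D=Q^2\int_0^1n\,(Kg)\,\bar P\,dz,$$

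so we need a bound on $g(1)$. We have $g(1)=-\int_0^\infty Gp\,dz$, with the positive Green's function

$$G(z)=\frac1{2Q}\left[e^{-Q|z-1|}+\frac{Q-\hat\kappa}{Q+\hat\kappa}\,e^{-Q(z+1)}\right].$$

Put $I=\int_0^1G\,dz$. Substituting $p=P+Kg$ gives

$$(1+kI)\,g(1)=-\int_0^\infty GP\,dz+o(1)N .$$

On $(0,1)$ the function $G$ is convex and $G(1)\ge(1+\hat\kappa)G(0)$, so $G\le G(1)(z+1/\hat\kappa)$. We write

$$\int_0^1GP\,dz=IP(1)-\int_0^1\Big(\int_0^zG\Big)P'\,dz,$$

and note that $\int_0^1(z^2/2+z/\hat\kappa)^2n^{-1}dz\le\frac14+o(1)$ by (14). For $z>1$ we have $G=G(1)e^{-Q(z-1)}$. The Cauchy–Schwarz inequality and (16) now give

$$k|g(1)|\le(1+o(1))\,\rho\left(\tfrac12D_-^{1/2}+bD_+^{1/2}\right)+o(1)N, \tag{17}$$

where

$$\rho=\frac{kG(1)}{1+kI},\qquad b=\frac{Q/2+1/\sqrt2}{Q^{3/2}} .$$

For all $Q$, $G(1)\le(1+e^{-2\hat\kappa})/2Q$. For $Q\le1$,

$$\frac1{G(1)}=Q+Q\coth Q+o(1)\ge1+Q-o(1),\qquad\frac I{G(1)}=\frac{\tanh(Q/2)}Q+o(1)\ge\frac25 .$$

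Since $k<5/2$, it follows that

$$\rho\le\frac5{4Q}\quad(Q\ge1),\qquad\rho\le\frac5{2(2+Q)}\quad(Q\le1). \tag{18}$$

By (15) and (17),

$$|B-D|\le(1+o(1))\,\Theta+o(1)\,Q^2N\|\sqrt nP\|_-,$$

where

$$\Theta=\rho\,Q^2\left(\tfrac12D_-^{1/2}+bD_+^{1/2}\right)\left|\int_0^1nP\,dz\right| .$$

It suffices to show that $\Theta\le0.8D$ and $Q^2N\|\sqrt nP\|_-\le CD$.

First let $Q\ge1$. Then $\|\sqrt nP\|_-\le D_-^{1/2}/Q$, and $N\le CD^{1/2}/Q$ by (13b), which settles the remainder. Because the last inequality in (14) is strict, $\int_0^1n\le\frac12$. Also $b\le\frac12+\frac1{\sqrt2}$. Therefore

$$\Theta\le\frac5{4\sqrt2}\,D_-^{1/2}\left(\tfrac12D_-^{1/2}+bD_+^{1/2}\right)\le\frac5{4\sqrt2}\left(\frac14+\frac12\sqrt{\frac14+b^2}\right)D\le0.8D .$$

Now let $Q\le1$. Since $n_*$ increases, $\int_0^zn_*\le z\min(n_*(z),\mu)$. Dominated convergence then gives

$$\int_0^1\Big(\int_0^zn\Big)^2\frac{dz}n\le\frac\mu3+o(1)\le\frac16 .$$

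Integrating by parts as above, we find $\left|\int_0^1nP\right|^2\le\left(\frac1{4Q}+\frac16\right)D$. Hence

$$\Theta\le\frac{5D}{2(2+Q)}\left[\frac{Q^3}4+\Big(\frac Q2+\frac1{\sqrt2}\Big)^2\right]^{1/2}\left[\frac14+\frac Q6\right]^{1/2}\le\frac{5(1+Q)}{2(2+Q)}\sqrt{\frac5{24}}\,D\le0.8D .$$

For the remainder, (16) gives $\|P\|_-\le CQ^{-1/2}D^{1/2}$. The function $g-g(1)z^2$ vanishes at $z=1$ and satisfies the angle condition at $z=0$. Multiplying $g''-Q^2g=P+Kg$ by its conjugate and integrating over $(0,1)$ gives $N\le C(|g(1)|+\|P\|_-)$. With (17) this yields $N\le CQ^{-3/2}D^{1/2}$, as required. The proof of (13c) is complete.

## VI. Linear stability and transient dynamics of the controlled film

We return to the variable $x$. Equation (3) and the flux condition are understood in the weak sense:

$$\int(Lg)\bar\psi\,dx=\int\left(J\bar\psi'+q^2mp\bar\psi\right)dx\qquad\text{whenever }\psi,\ \sqrt m\,\psi'\in L^2 .$$

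Each such $\psi$ equals $v-v''$ for a unique admissible $v$. The left side is then an $H^1$ inner product of $Lg$ and $v$. The right side is $-\int mg'''\bar v'''$ plus terms containing at most one third derivative. These terms are of lower order: since $m$ vanishes only linearly, Hardy's inequality and interpolation bound $\int|g''|^2$ by an arbitrarily small multiple of $\int m|g'''|^2$ plus a multiple of $\|g\|_{H^1}^2$. The weight $\omega$ adds further lower order terms. Thus $-L$ comes from a closed sectorial form, and $L$ generates an analytic semigroup in the norm (10) [17].

The main step is to show that solutions of $(\lambda-L)g=f$ obey

$$\left(|\lambda|+\min(q^2,1)\right)\|g\|\le C\|f\|\qquad\text{for }\operatorname{Re}\lambda\ge0. \tag{19}$$

**Short waves and large $|\lambda|$.** Put $u=\omega g$, and form $P$, $A$, $B$, $D$ and $E$ from $u$. Then $(\lambda-L)u=\omega f+Wu$, where the commutator $Wu$ vanishes for $x<1$ and

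$$|Wu|\le C\left[|P'|+|P|+(1+q^2)(|u|+|u'|)\right].$$

Multiplying by $-\bar P$ and integrating gives

$$\lambda A+B=\int_\delta^\infty u\bar P'\,dx-\int_0^\infty(\omega f+Wu)\bar P\,dx .$$

By (13a) and (13c), the angle between $\lambda A$ and $B$ is at most $\frac\pi2+\arcsin\frac13+\arcsin\frac9{10}$. This is less than $\pi$, because $\frac19+\frac{81}{100}<1$. The two terms therefore cannot cancel, and $|\lambda|E+D\le C|\lambda A+B|$.

Integration by parts and (15) bound the term containing $f$ by $C\|f\|E^{1/2}$. Writing $\|\cdot\|_2$ and $\|\cdot\|_+$ for the $L^2$ norms on $(0,\infty)$ and $(1,\infty)$, we obtain

$$|\lambda|E+D\le C\left(\|f\|E^{1/2}+\|u\|_2D^{1/2}+\|Wu\|_2\|P\|_+\right). \tag{20}$$

For $|q|\ge1$ we have $\|P\|_+\le D^{1/2}/|q|$, $\|u\|_2\le E^{1/2}/|q|$ and $\|Wu\|_2\le C(D^{1/2}+q^2E^{1/2})$. By (13b), the last two terms of (20) are at most $C(\delta+1/|q|)D$. They can be absorbed on the left if $\delta_0$ is small and $|q|\ge q_1$, where $q_1$ depends only on $\alpha$. Since then $D\ge q^2E/C$, (19) follows.

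For $|q|\le q_1$, put $Y=\|g\|$. The interpolation inequality $\|u''\|_+^2\le C\|u'\|_+\|u'''\|_+$ gives

$$\|P\|_+\le C(Y+Y^{1/2}D^{1/4}),\qquad\|Wu\|_2\le C(Y+D^{1/2}).$$

Multiply the equation for $u$ by $\bar u$ and use $|\int m(Ku)\bar u\,dx|\le CE$. This gives $|\lambda|\|u\|_2^2\le CY(\|f\|+Y+D^{1/2})$. Adding (20), we find

$$|\lambda|Y^2+D\le C\left(\|f\|Y+Y^2+Y^{1/2}D^{3/4}\right).$$

By Young's inequality, (19) holds for $|\lambda|\ge\lambda_1$, where $\lambda_1$ depends only on $\alpha$.

It remains to treat the compact set $|q|\le q_1$, $|\lambda|\le\lambda_1$, $\operatorname{Re}\lambda\ge0$. There we solve the equation behind the band and match the solution to the strip. The pressure $P$ is again formed from $g$.

**The flat film.** For $x>\delta$, the operator $\lambda-L$ multiplies $e^{sx}$ by

$$\lambda-s+M(s^2-q^2)^2. \tag{21}$$

On the line $\operatorname{Re}s=-a$ one has $\operatorname{Re}(s^2-q^2)^2\ge-8a^4$. For $a=\frac14$, the real part of (21) is therefore at least $3/16$. Fourier transformation along this line gives a particular solution $g_f$ with $\|e^{x/4}g_f\|_{H^4}\le C\|f\|$.

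No root of (21) crosses the line. Letting $\lambda\to+\infty$ shows that exactly two roots lie to its left. Let $S$ be their sum and $\Pi$ their product. The remainder $\tilde g=g-g_f$ has finite norm, so it satisfies

$$\tilde g''-S\tilde g'+\Pi\tilde g=0 .$$

Put $d_0=\tilde g(\delta)$ and $d_1=\tilde g'(\delta)$. Then $\int_\delta^\infty\tilde g\,dx=(d_1-Sd_0)/\Pi$. Integrating $\lambda\tilde g=L\tilde g$ over the flat film gives

$$J(\delta)=(\lambda+Mq^4)\frac{d_1-Sd_0}\Pi+Mq^2d_1+O(\|f\|). \tag{22}$$

**The strip.** Let $Z=|g'(\delta)|+|P(\delta)|+\|f\|$, and let $[\,\cdot\,]$ denote the root mean square over the strip. Keep $N$ for the $H^1$ norm of $g$ in the variable $z$. Since $J(0)=0$,

$$mP'=J=\int_0^x\left(f-\lambda g+q^2mP+q^2mKg\right)dx'. \tag{23}$$

Two applications of Hardy's inequality, with $m\ge x^2/(C\delta^2)$ and $|Kg|\le CN/\delta^2$, give

$$[P-P(\delta)]\le2[xP']\le C\delta^2[J/x]\le C\left(N+\delta^2\|f\|+\delta^2[P]\right).$$

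Hence $[P]\le C(Z+N)$. By (15), the equation $g''=q^2g+P+Kg$ takes the form

$$g_{zz}=k\,g|_{z=1}+e,\qquad[e]\le o(1)N+C\delta^2Z .$$

Integrate this twice, using $g_z=\delta g'(\delta)$ at $z=1$ and $g=g_z/\hat\kappa$ at $z=0$. The result is

$$N\le C\delta Z,\qquad\left(1+\tfrac k2\right)g(\delta)=\delta g'(\delta)+o(1)\,\delta Z. \tag{24}$$

Now set $x=\delta$ in (23). Its last term equals $Mq^2\delta^{-1}\left(k\mu\,g(\delta)+o(1)N\right)$, so

$$J(\delta)=M\beta q^2g'(\delta)+o(1)(|\lambda|+q^2)Z+O(\|f\|),\qquad\beta=\frac{2k\mu}{2+k}<\frac59. \tag{25}$$

The constant $\beta$ describes transverse flow inside the strip, which survives however narrow the strip is.

**Matching.** From (24) and $Z\le C(|d_0|+|d_1|+\|f\|)$ we get $|d_0|\le C\delta|d_1|+C\|f\|$ and $Z\le C(|d_1|+\|f\|)$. Equating (22) and (25) yields

$$|\Delta\,d_1|\le o(1)(|\lambda|+q^2)|d_1|+C\|f\|,\qquad\Delta=\frac{\lambda+Mq^4}\Pi+(1-\beta)Mq^2. \tag{26}$$

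The zeros of $\Delta$ can be found exactly. For $d_0=0$ and $d_1=1$, the flux of $\tilde g$ at $x=\delta$ is also equal to $M(\tilde g'''-q^2\tilde g')=M(S^2-\Pi-q^2)$. Thus $\Delta=0$ means

$$\Pi+q^2=S^2-\beta q^2 .$$

Because $s^2-Ss+\Pi$ divides (21), we also have

$$M\left[S^3-2S(\Pi+q^2)\right]=1,\qquad\lambda=M\left[S^2\Pi-(\Pi+q^2)^2\right].$$

Eliminating $\Pi$ gives

$$S^3-2\beta q^2S+\frac1M=0,\qquad\lambda=-Mq^2\left[(1-\beta)S^2+\beta^2q^2\right]. \tag{27}$$

The cubic has a negative root. Its other two roots have positive sum and positive product, and hence positive real parts. Since $\operatorname{Re}S<0$, $S$ must be the negative root. Therefore $\lambda<0$ unless $q=0$. Equation (27) is the dispersion relation in the narrow band limit. For long waves it gives $\lambda\simeq-(1-\beta)M^{1/3}q^2$.

On our compact set, then, $\Delta$ vanishes only at $\lambda=q=0$. There $\Pi=M^{-2/3}$, so nearby

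$$\Delta=M^{2/3}\lambda+(1-\beta)Mq^2+O\left((|\lambda|+q^2)^2\right).$$

Since $\operatorname{Re}\lambda\ge0$, it follows that $|\Delta|\ge(|\lambda|+q^2)/C$ on the whole set. For small $\delta_0$, (26) then gives $(|\lambda|+q^2)|d_1|\le C\|f\|$.

The flat film contributes at most $C(|d_1|+\|f\|)^2$ to $\|g\|^2$. So does the strip, by (24) and the bound $\kappa|g(0)|^2=|g'(0)|^2/\kappa\le CZ^2$. This proves (19).

**Evolution in time.** The resolvent of $L$ exists for large positive $\lambda$. By (19) it continues to all $\operatorname{Re}\lambda\ge0$, except $\lambda=0$ when $q=0$. A Neumann series about the imaginary axis extends it, with a bound of the same form, to

$$\operatorname{Re}\lambda\ge-\nu\left(|\operatorname{Im}\lambda|+\min(q^2,1)\right),$$

where $\nu>0$ depends only on $\alpha$. The resolvent of $L+\nu\min(q^2,1)$ is thus bounded by $C/|\lambda|$ in a fixed sector of half-angle greater than $\pi/2$. Such an operator generates a semigroup whose norm is bounded in terms of $C$ and the angle alone [17]. This proves (11).

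## VII. Pattern selection

Once the straight front is stable, a pattern can be imposed by a steady modulation of the band. Adding a small term $w(x)e^{iqy}$ to $T$ changes (3) to

$$\partial_tg=Lg+(h_0^2w')'-q^2h_0^2w. \tag{28}$$

Given any $q\ne0$ and any displacement $\xi_0$, we construct a steady solution with this displacement, using a modulation confined to $x\le2\delta$.

Choose a smooth $g_1$ that vanishes for $x\ge\delta$, with $g_1(0)=-c\xi_0$ and $g_1'(0)=\kappa g_1(0)$. Choose $g_1'''(0)$ so that $p'+Ug_1$ vanishes at $x=0$. Then $Lg_1=O(x)$, and the Volterra equation

$$w_1(x)=\int_0^x\frac{dx'}{h_0^2(x')}\int_0^{x'}\left(q^2h_0^2w_1-Lg_1\right)dx''$$

has a solution whose derivative is bounded at the contact line. The pair $(g_1,w_1)$ is a steady solution of (28), and $w_1''=q^2w_1$ for $x\ge\delta$.

To remove the tail of $w_1$, let $\chi$ be a smooth function equal to $0$ for $x\le\delta$ and to $w_1'/q^2$ for $x\ge2\delta$. Put

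$$g_2=(\partial_x^2-q^2)\chi,\qquad w_2=M(\partial_x^2-q^2)^2\chi-\chi' .$$

On the flat film $L=\partial_x-M(\partial_x^2-q^2)^2$, so this pair is also a steady solution. For $x\ge2\delta$ it reduces to $g_2=0$, $w_2=-w_1$.

The modulation $w=w_1+w_2$ therefore has the required properties. By (11), every solution of (28) converges exponentially to $g_1+g_2$, while all other nonzero wavenumbers decay.

## VIII. Discussion

We have shown that the contact line instability of a thermally driven film can be suppressed without observing it. The feedback scheme of Ref. [5] needs a real-time image of the contact line and a heating profile whose stability is checked numerically in each case. The band (9) needs neither. It is stabilizing for every $0<\alpha<1$ and $c>0$, and the amplification bound $\gamma$ is independent of the wavenumber and the contact angle.

The driving force enters the proof only through $F$ and the drift on the flat film. For gravity-driven flow on a vertical wall [4], the front moves at speed $1+\alpha$ and $F=(h^2-1)/(h^2+\alpha)$. The term $-s$ in (21) becomes $-2s$, and the constant $1/M$ in the cubic (27) becomes $2/M$. The argument is otherwise unchanged, so the same construction stabilizes that flow.

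Dispensing with feedback has a cost. The band stays on when the front is straight, its amplitude scales as $\delta^{-2}$, and it replaces the natural ridge by the profile (7). It must also travel at the speed set by the supplied flux, since otherwise liquid would accumulate at the front or drain from it. The slopes in the strip are of order $H/(X\delta)$, so for fixed $\delta$ the construction is consistent with the lubrication limit. In practice, heat conduction in the substrate will limit how sharp the steps can be.

Like the analysis of Ref. [5], ours is linear. We have proved that $\delta_0$, $\gamma$ and $\nu$ exist but have not evaluated them. Since $\gamma$ refers to the norm (10), it cannot be compared directly with the amplification factors computed there. The widest band that still stabilizes the flow, and the response to finite disturbances, remain to be determined.

## References

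[1] S. M. Troian, E. Herbolzheimer, S. A. Safran, and J. F. Joanny, *Europhys. Lett.* **10**, 25 (1989).

[2] A. M. Cazabat, F. Heslot, S. M. Troian, and P. Carles, *Nature* **346**, 824 (1990).

[3] D. E. Kataoka and S. M. Troian, *J. Colloid Interface Sci.* **192**, 350 (1997).

[4] M. A. Spaid and G. M. Homsy, *Phys. Fluids* **8**, 460 (1996).

[5] R. O. Grigoriev, "Contact line instability and pattern selection in thermally driven liquid films," *Phys. Fluids* **15**, 1363 (2003); arXiv:nlin/0207024.

[6] N. Garnier, R. O. Grigoriev, and M. F. Schatz, "Optical manipulation of microscale fluid flow," *Phys. Rev. Lett.* **91**, 054501 (2003).

[7] A. B. Thompson, S. N. Gomes, G. A. Pavliotis, and D. T. Papageorgiou, "Stabilising falling liquid film flows using feedback control," arXiv:1506.01593.

[8] F. Pino, B. Scheid, M. A. Mendez, and D. T. Papageorgiou, "Linear feedback control of liquid film on moving substrate via free-surface stresses," arXiv:2604.23746.

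[9] O. A. Holroyd, S. N. Gomes, and R. Cimpeanu, "Controlling three-dimensional falling liquid films: from weighted-residual models to direct numerical simulation," arXiv:2609.31377.

[10] A. L. Bertozzi and M. P. Brenner, *Phys. Fluids* **9**, 530 (1997).

[11] D. E. Kataoka and S. M. Troian, *J. Colloid Interface Sci.* **203**, 335 (1998).

[12] A. L. Bertozzi, A. Münch, X. Fanton, and A. M. Cazabat, *Phys. Rev. Lett.* **81**, 5169 (1998).

[13] A. A. Golovin, B. Y. Rubinstein, and L. M. Pismen, *Langmuir* **17**, 3930 (2001).

[14] R. P. Haskett, T. P. Witelski, and J. Sur, "Localized Marangoni forcing in driven thin films," *Physica D* **209**, 117 (2005).

[15] W. Mao, A. Oron, and A. Alexeev, *Phys. Fluids* **25**, 072101 (2013).

[16] H. P. Greenspan, *J. Fluid Mech.* **84**, 125 (1978).

[17] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Secs. VI.2 and IX.1.
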